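\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Two chemicals suffice in Smale's problem\\ on dead cells coupled by diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

A cell is called dead when its chemical kinetics has a globally attracting equilibrium. In 1974 Smale showed that two identical dead cells with four chemicals, coupled by diffusion, can form a structurally stable global oscillator: almost every solution tends to one periodic orbit. He left open the reduction to two or three chemicals, and he asked what role the topology of a larger network plays. In this paper we prove that two chemicals suffice, which is optimal. The construction works for any diffusion coefficients that are not all equal, and for any connected network whose largest Laplacian eigenvalue is simple. This includes all bipartite networks and almost all weights on any connected graph. For two cells the resulting flow is Morse--Smale. Finally, we show that three cells can form a global oscillator if and only if their three couplings are not all equal, and that a uniform ring can do so if and only if it has an even number of cells.

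\section{Introduction}

Diffusion tends to equalize concentrations. Nevertheless, Turing \cite{Turing} discovered that it can destabilize an equilibrium which is stable in each of a number of identical cells. Smale \cite{Smale} gave a global, nonlinear form to this observation. He constructed a kinetics for four chemicals under which an isolated cell always tends to the same equilibrium, while two cells in contact tend to one periodic orbit from almost every initial condition. His system is structurally stable.

Smale also posed several problems. He remarked that ``it is more difficult to reduce the number of chemicals to two or even three''. He asked for a model with three cells and two or three chemicals. More generally, he asked which properties of the kinetics and of the diffusion produce the oscillation, and how the topology contributes when there are many cells.

Later work has established oscillations in weaker senses. Alexander \cite{Alexander} found periodic solutions for two cells with two chemicals. Tomberg and Yakubovich \cite{TY} treated two cells with a scalar nonlinearity, and gave an example answering one of Smale's questions. In their notion of oscillation almost every solution is bounded and does not converge, but it need not approach a periodic orbit. Pogromsky, Glad and Nijmeijer \cite{PGN} obtained diffusion-driven oscillations in networks through a Hopf bifurcation of the rest state, which requires three variables per cell. Local bifurcation theory has also produced chaotic invariant sets, for two Brusselators \cite{DIR} and for networks of cells with at least four variables \cite{NPQT}. As far as we know, no global oscillator with two chemicals had been constructed, for any network. There are two difficulties. With two chemicals the rest state cannot undergo a diffusion-driven Hopf bifurcation, because diffusion lowers the trace of the linearization. Moreover, a single planar vector field has to control almost all the orbits of a system of dimension at least four.

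In this paper we solve the problems of two and of three cells with two chemicals. Our main result, Theorem~\ref{thm:main}, applies to every network whose largest Laplacian eigenvalue is simple, and to every diffusion matrix which is not scalar. The condition on the diffusion is necessary. The condition on the network is necessary for three cells, for uniform rings and for uniform complete graphs.

Our cell is a relay with hysteresis, as in the classical theory of relaxation oscillations \cite{MR}. The rest state of the network has one unstable mode, which grows very slowly. When this mode is large enough, some cell switches on, drives the mode back through zero, and switches off. The mode then grows with the opposite sign, and the process repeats. We do not need to know which cells switch, or in which order. The switching takes a bounded time and is followed by an arbitrarily long relaxation, which makes the return map a contraction. Long relaxation times are used in a similar way for externally stimulated oscillators in \cite{WY,PSH}. Here the network generates both the stimulus and the relaxation.

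Section~\ref{sec:formalism} contains the definitions and two obstructions. Section~\ref{sec:main} states and proves the main theorem, and Section~\ref{sec:examples} applies it to some families of networks. Section~\ref{sec:discussion} lists what remains open. The a priori estimates are proved in the Appendix.

\section{Mathematical Formalism}\label{sec:formalism}

We consider $N\ge2$ identical cells, each containing $n$ chemicals. The concentrations $z_i\in\R^n_+=[0,\infty)^n$ obey Turing's equation
\begin{equation}\label{eq:turing}
\dot z_i=R(z_i)+\mu\sum_{j=1}^N a_{ij}(z_j-z_i),\qquad i=1,\dots,N.
\end{equation}
The diffusion matrix $\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$ has positive diagonal entries. The weights $a_{ij}=a_{ji}\ge0$ define a connected graph, with Laplacian $(Lx)_i=\sum_ja_{ij}(x_i-x_j)$. The kinetics $R$ is of class $C^\infty$, and its $k$-th component is positive wherever the $k$-th concentration vanishes. Hence concentrations remain nonnegative.

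\begin{definition}
The cell $R$ is \emph{dead} if $\dot z=R(z)$ has a hyperbolic sink which attracts every solution. System \eqref{eq:turing} is a \emph{global oscillator} if it has a nonconstant hyperbolic attracting periodic orbit $\gamma$ which attracts every solution outside a closed set of Lebesgue measure zero.
\end{definition}

We call \eqref{eq:turing} \emph{Morse--Smale} if the following conditions hold. All solutions enter a closed ball, along whose boundary the field points inwards. The nonwandering set consists of finitely many hyperbolic equilibria and periodic orbits. Their stable and unstable manifolds meet transversally. Such a flow is structurally stable on the ball \cite{PS}.

There are two simple obstructions. The second one is the usual description of the symmetries of a periodic orbit \cite{GS}.

\begin{lemma}\label{lem:obstruction}
Let $R$ be dead. System \eqref{eq:turing} is not a global oscillator in either of these cases:
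\begin{enumerate}
\item[(i)] $\mu$ is a multiple of the identity (in particular, $n=1$);
\item[(ii)] the commutator subgroup of the group $G$ of weight-preserving permutations acts transitively on the cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z_*$ be the sink of $R$. The eigenvalues of \eqref{eq:turing} at $(z_*,\dots,z_*)$ are those of the matrices $DR(z_*)-\mu_1\lambda I$, where $\lambda\ge0$ runs over the spectrum of $L$. So this point is a sink, and its basin has positive measure.

(ii) Suppose that $\gamma$ exists, with period $T$. Each $g\in G$ commutes with the flow and preserves measure, so $g\gamma=\gamma$. Thus $g$ acts on $\gamma$ as a time shift, and we get a homomorphism $G\to\R/T\mathbb Z$. The commutator subgroup therefore fixes $\gamma$ pointwise. By transitivity, $z_1=\dots=z_N$ on $\gamma$. Then $R$ has a periodic orbit, which is a contradiction.
\end{proof}

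\section{Global oscillators with two chemicals. Theoretical results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let a connected network and a diffusion matrix $\mu$ be given, and assume that
\begin{itemize}
\item[\textbf{H1}] $\mu$ is not a multiple of the identity,
\item[\textbf{H2}] the largest eigenvalue of $L$ is simple.
\end{itemize}
Then there is a dead cell $R$ for which \eqref{eq:turing} is a global oscillator. If $N=2$, then $R$ can be chosen so that \eqref{eq:turing} is also Morse--Smale.
\end{theorem}

Notice that \textbf{H1} allows every $n\ge2$, and that \textbf{H2} always holds for $N=2$.

\subsection{Proof of Theorem~\ref{thm:main}}

We first take $n=2$ and $\mu_1\ne\mu_2$, and we construct $R$ on the whole plane. Positivity and the additional chemicals are dealt with at the end.

\subsubsection{Construction of the cell}

Let $\ell$ be the largest eigenvalue of $L$ and $\varphi$ a unit eigenvector. Set $Q=I-L/\ell$. Then $0\le Q\le I$ and $\ker Q=\R\varphi$, and there is $q\in(0,1]$ such that $Q\ge q$ on $\varphi^\perp$. Since $\sum_i\varphi_i=0$, the numbers $\varphi_+=\max_i\varphi_i$ and $\varphi_-=\max_i(-\varphi_i)$ are positive. Let $\rho\le1$ be the smallest positive number among the $|\varphi_i|$ and the $|\varphi_i-\varphi_j|$. Put
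\[
c_0=\frac{\rho}{2\sqrt N},\qquad C_0=\frac{5\sqrt N}{q}.
\]
Every statement below has a mirror image, obtained by replacing $\varphi$ with $-\varphi$.

We fix four smooth functions on $\R$:
\begin{itemize}
\item $\vartheta=0$ on $(-\infty,0]$, $\vartheta=1$ on $[1,\infty)$, $\vartheta'>0$ on $(0,1)$, and $\vartheta(x)=x$ near $3/8$;
\item $\chi$ is nondecreasing, $\chi=0$ on $(-\infty,1/4]$, $\chi=1$ on $[1/2,\infty)$, and $\chi(x)=c_0+x-3/8$ near $3/8$;
\item $r$ is nondecreasing, $r=0$ on $(-\infty,1/4]$ and $r=1$ on $[1/3,\infty)$;
\item $s$ is bounded, and $s(y)=y$ for $|y|\le3/\rho$.
\end{itemize}
The conditions near $3/8$ are needed only in Section~\ref{sec:two}. The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend only on the network and on these functions.

We use six positive parameters
\[
b,\quad\kappa,\quad\nu,\quad\eta,\quad\eps,\quad\delta.
\]
They are chosen in this order, each one sufficiently small in terms of the network, of $\mu$ and of the preceding ones. In particular $\delta\le\eta\le\kappa^2$. Let $\omega$ be a smooth nonincreasing function with $\omega=2b$ on $(-\infty,0]$ and $\omega=\kappa$ on $[\kappa,\infty)$.

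Set $m_1=1+\ell(\mu_1+\mu_2)$ and $m_2=(1+\ell\mu_1)(1+\ell\mu_2)$. The matrix
\[
B=\begin{pmatrix}m_1&m_2/\eta\\-\eta&-1\end{pmatrix}
\]
has eigenvalues $\ell\mu_1$ and $\ell\mu_2$, which are distinct by \textbf{H1}. So there are linear coordinates $z=(p,y)$ in which $\ell\mu$ is represented by $B$. In these coordinates we define
\[
R(z)=Bz+\Big(\frac{-p+(1+b)\theta}{\eps},\ u\Big),
\]
where
\[
w=p+y-1,\qquad \theta=\vartheta(w/\nu),\qquad u=\delta s(y)+c_0\kappa\, r(y)-\chi(\theta)\,\omega(y).
\]
Note that $|u|\le3b$. From now on $p,y,w,\theta,u$ denote the vectors in $\R^N$ of the values of these quantities in the $N$ cells. System \eqref{eq:turing} becomes
\begin{equation}\label{eq:system}
\begin{aligned}
\dot p&=\frac{-p+(1+b)\theta}{\eps}+m_1Qp+\frac{m_2}{\eta}Qy,\\
\dot y&=u-Qy-\eta Qp.
\end{aligned}
\end{equation}
We denote its vector field by $X$ and its flow by $\Phi_t$. Write $y=\alpha\varphi+y_\perp$ with $y_\perp\perp\varphi$. Then
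\begin{equation}\label{eq:basic}
\dot\alpha=\langle\varphi,u\rangle,\qquad \frac{d}{dt}|y_\perp|\le-q|y_\perp|+|u|+\eta|p|.
\end{equation}
Derivatives of norms are understood as upper right derivatives. We also use the Euclidean norm given by
\[
V=\|(p,y)\|^2=\frac{\eta^2}{m_2}|p|^2+|y|^2.
\]
For this norm, the terms $(m_2/\eta)Qy$ and $-\eta Qp$ in \eqref{eq:system} form a skew-symmetric operator.

We say that cell $i$ is \emph{off} if $w_i\le0$, \emph{on} if $w_i\ge\nu$, and \emph{undecided} otherwise. Provided that $-\nu\le p_i\le1+b+\nu$,
\begin{equation}\label{eq:forced}
y_i\ge1+2\nu\ \Rightarrow\ \text{cell $i$ is on},\qquad y_i\le-b-\nu\ \Rightarrow\ \text{cell $i$ is off}.
\end{equation}
Since $c_0\kappa\sum_i|\varphi_i|\le\rho\kappa/2$ and $\omega\ge\kappa$, we also have
\begin{equation}\label{eq:descent}
\dot\alpha\le-\rho\kappa/4\quad\text{if all cells with $\varphi_i<0$ are off and some cell with $\varphi_i>0$ is on.}
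\end{equation}

\subsubsection{The switching rules}

Consider the compact convex set
\[
\A=\{\,|y_\perp|\le C_0b,\quad|\alpha|\le2/\rho,\quad-\nu\le p_i\le1+b+\nu\ \text{ for all }i\,\}.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:absorb}
We have $\dot V\to-\infty$ as $V\to\infty$. The set $\A$ is forward invariant, and every solution of \eqref{eq:system} enters its interior. On $\A$,
\begin{equation}\label{eq:fast}
\big|\eps\dot p_i+p_i-(1+b)\theta_i\big|\le\nu/2 .
\end{equation}
\end{lemma}

On $\A$ we have $|p|\le2\sqrt N$, $|y_i-\alpha\varphi_i|\le C_0b$ and
\begin{equation}\label{eq:alpha}
\dot\alpha=\delta\alpha+c_0\kappa\sum_i\varphi_ir(y_i)-\sum_i\varphi_i\chi(\theta_i)\omega(y_i).
\end{equation}
If $r(y_i)>0$, then $\alpha\varphi_i>1/8$. So each term of the first sum is zero or has the sign of $\alpha$, and this sum vanishes when $|\alpha|\le1/8$.

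\begin{lemma}\label{lem:switch}
Consider a solution in $\A$, and set $h_i=(1+b)\theta_i+y_i-1$.
\begin{enumerate}
\item[(a)] A cell which is off stays off as long as $y_i<1-2\nu$. A cell which is on stays on as long as $y_i\ge-b+2\nu$.
\item[(b)] Suppose that cell $i$ is undecided at time $t$. If $h_i(t)\ge4\nu$, it is on at some time in $(t,t+\eps]$. If $h_i(t)\le-4\nu$, it is off at some time in $(t,t+\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\A$ we have $\eps|\dot y_i|\le\nu/4$. Hence \eqref{eq:fast} gives $|\eps\dot w_i-h_i+w_i|\le3\nu/4$. At $w_i=0$ we have $h_i=y_i-1$, and at $w_i=\nu$ we have $h_i=b+y_i$. This proves (a).

During $[t,t+\eps]$ the variable $y_i$ changes by at most $\nu/4$, and $\theta_i$ is a nondecreasing function of $w_i$. So, if $h_i(t)\ge4\nu$, the inequalities $h_i\ge3\nu$ and $\eps\dot w_i\ge\nu$ persist while the cell is undecided. Thus $w_i$ reaches $\nu$ within time $\eps$. The other case is symmetric.
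\end{proof}

The next lemma says that all cells switch off when the unstable mode is small.

\begin{lemma}\label{lem:reset}
There is $T_1$, independent of $\delta$, with the following property. If a solution in $\A$ has $|\alpha(t_0)|\le1/16$, then $|\alpha|\le1/8$ during the time interval $[t_0,t_0+(\log2)/\delta]$, and all cells are off at time $t_0+T_1$.
\end{lemma}

\begin{proof}
When $1/16\le|\alpha|\le1/8$, the cells with $\alpha\varphi_i<0$ are off by \eqref{eq:forced}. Then \eqref{eq:alpha} gives $\frac d{dt}|\alpha|\le\delta|\alpha|$, which proves the first claim.

While $|\alpha|\le1/8$ we have $|y_i|\le1/4$ for all $i$. By Lemma~\ref{lem:switch}(a), the set $S$ of cells which are not off can only decrease. Suppose that $S$ is constant and nonempty on $[t',t'']$. By Lemma~\ref{lem:switch}(b), at each time in $[t',t''-\eps]$ a cell $i\in S$ is on or satisfies $h_i>-4\nu$. In both cases $\theta_i\ge1/2$, so $\chi(\theta_i)=1$. On this interval, therefore,
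\[
\dot y=-\nabla E(y)+O(\eta),\qquad E(y)=\tfrac12\langle y,Qy\rangle+\sum_{i\in S}\int_0^{y_i}\omega .
\]
By \eqref{eq:forced}, $y$ stays in the compact set where $|y_i|\le1/4$ for all $i$ and $y_i\ge-3b/2$ for $i\in S$.

We claim that $E$ has no critical point in this set. At such a point $Qy=-v$, where $v_i=\omega(y_i)$ for $i\in S$ and $v_i=0$ otherwise. Since $Q\ge Q^2$, we would get $-\langle y,v\rangle\ge|v|^2$, that is,
\[
\sum_{i\in S}\omega(y_i)\big(y_i+\omega(y_i)\big)\le0 .
\]
This is impossible, because $y+\omega(y)>0$ for $y\ge-3b/2$.

Thus $|\nabla E|$ has a positive lower bound which depends only on the network, $b$ and $\kappa$. As $\eta$ is small, $E$ decreases at a definite rate, and $t''-t'$ is bounded independently of $\delta$. The set $S$ takes at most $N$ nonempty values. This yields $T_1$, and $T_1<(\log2)/\delta$ for small $\delta$.
\end{proof}

\subsubsection{The periodic orbit}

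Define the nonempty compact convex sets
\[
\Sigma_\pm=\Big\{z\in\A:\ \text{all cells are off and }\alpha=\pm\frac3{4\varphi_\pm}\Big\}.
\]
On $\Sigma_\pm$, a cell with $\varphi_i=\pm\varphi_\pm$ has $r(y_i)=1$. Hence $\pm\dot\alpha\ge c_0\rho\kappa$ there.

\begin{lemma}\label{lem:flip}
Suppose that $z(0)\in\A$, that all cells are off at time $0$, and that $\alpha(0)>0$. Then there is a first time $T>0$ at which $\alpha=-3/(4\varphi_-)$. Moreover, $z(T)\in\Sigma_-$ and $T\ge(\log2)/\delta$. If $z(0)\in\Sigma_+$, then all cells are off during $[T_*,T]$, where $T_*$ depends neither on $\delta$ nor on $z(0)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A cell switches on.} As long as all $\theta_i\le1/4$, equation \eqref{eq:alpha} gives $\dot\alpha\ge\delta\alpha$. Since $\alpha$ is bounded, there is a first time $t_1$ at which $\theta_k=1/4$ for some $k$. If $z(0)\in\Sigma_+$, then $\dot\alpha\ge c_0\rho\kappa$ on $[0,t_1]$, so $t_1\le C/\kappa$.

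By Lemma~\ref{lem:switch}(a), $y_k\ge1-2\nu$ at some time in $[0,t_1]$. Since $\alpha$ is positive and increasing on this interval, it follows that
\[
\varphi_k>0,\qquad\alpha(t_1)\ge1-2C_0b,\qquad y_k(t_1)\ge1-3C_0b\ge7/8 .
\]
So $h_k(t_1)\ge1/8$, and cell $k$ is on at time $t_1+\eps$ by Lemma~\ref{lem:switch}. On $[t_1,t_1+\eps]$ we have $\alpha\ge3/4$.

\emph{Step 2. The mode decreases.} Let $t_3\le\infty$ be the first time after $t_1$ at which $y_k=-b+2\nu$. From $t_1+\eps$ until $t_3$, cell $k$ stays on and $\alpha\ge-(1+C_0)b/\rho>-1/16$. Therefore, on $[0,t_3]$, the cells with $\varphi_i\le0$ have $y_i\le1/4$ and stay off. By \eqref{eq:descent}, $\dot\alpha\le-\rho\kappa/4$ on $[t_1+\eps,t_3]$. Hence $t_3-t_1\le C/\kappa$.

\emph{Step 3. The state passes close to $y=0$.} Let $t_2\in(t_1+\eps,t_3)$ be the first time after $t_1$ at which $y_j=\kappa$ for some $j$ with $\varphi_j>0$. On $[t_1,t_2]$, every cell which is not off has $\omega(y_i)=\kappa$. So $|u_i|\le2\kappa$ for all $i$. Since $\alpha(t_2)\le(\kappa+C_0b)/\rho\le1/4$, we get $t_2-t_1\ge1/(4\sqrt N\kappa)$. Now \eqref{eq:basic} gives
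\[
|y_\perp(t_2)|\le C_0b\,e^{-q/(4\sqrt N\kappa)}+C(\kappa+\eta)\le C\kappa .
\]
Together with $y_j(t_2)=\kappa$ and $\varphi_j\ge\rho$, this implies $|y(t_2)|\le C\kappa$.

\emph{Step 4. The mode changes sign.} On $[t_2,t_3]$ we have $|\alpha|\le1/16$. Thus $u=\delta y-v$, where $v_i\ge0$, and $v_i=0$ unless $\varphi_i\ge\rho$. Since $Q\ge0$,
\[
\dot\alpha\le C\delta-\rho\sum_iv_i,\qquad\frac d{dt}|y|\le C(\delta+\eta)+\sum_iv_i .
\]
So $\alpha+\rho|y|$ grows at a rate at most $C\kappa^2$, during a time at most $C/\kappa$. By Step~3, its value at $t_3$ is at most $C\kappa$. As $|y(t_3)|\ge b-2\nu$,
\[
\alpha(t_3)\le C\kappa-\rho(b-2\nu)<0 .
\]

\emph{Step 5. Relaxation.} Apply Lemma~\ref{lem:reset} with $t_0=t_3$. On $[t_3,t_3+T_1]$ we have $|\alpha|\le1/8$ and the cells with $\varphi_i\le0$ stay off. Hence $\dot\alpha\le\delta\alpha$, and $\alpha$ stays negative. At time $t_3+T_1$ all cells are off. While $-3/(4\varphi_-)\le\alpha<0$, every $y_i$ is at most $3/4+C_0b$, so the cells stay off and $\dot\alpha\le\delta\alpha$. The solution therefore reaches $\Sigma_-$. The lower bound on $T$ is the first claim of Lemma~\ref{lem:reset}. Finally, $t_3+T_1$ is bounded independently of $\delta$ if $z(0)\in\Sigma_+$.
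\end{proof}

Lemma~\ref{lem:flip} and its mirror image define transition maps $\Pi_\pm:\Sigma_\pm\to\Sigma_\mp$. They are smooth, because the first crossing of the target hyperplane is transversal. To estimate their derivatives we use the contraction of areas, in the manner of \cite{Muldowney}.

\begin{lemma}\label{lem:cycle}
System \eqref{eq:system} has a nonconstant hyperbolic attracting periodic orbit $\gamma$ whose basin contains $\Sigma_+\cup\Sigma_-$.
\end{lemma}

\begin{proof}
Lengths and areas refer to the norm $\|\cdot\|$. Let $\sigma(z)$ be the sum of the two largest eigenvalues of the symmetric part of $DX(z)$. Along an orbit, $D\Phi_T$ multiplies the area of a parallelogram by at most $\exp\int_0^T\sigma\,dt$. On $\A$ we have $\sigma\le\sigma_*$ and $\|X\|\le X_*$, with positive constants independent of $\delta$.

Where all cells are off, the symmetric part of $DX$ is block diagonal, with blocks
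\[
-\eps^{-1}I+m_1Q\qquad\text{and}\qquad-Q+\operatorname{diag}\big(\delta+c_0\kappa r'(y_i)\big).
\]
One eigenvalue is at most $C\kappa$ and all the others are at most $-q+C\kappa$. So $\sigma\le-q/2$ there.

Let $x\in\Sigma_+$ have transition time $T$, and let $\xi\in\ker d\alpha$. The vectors $D\Pi_+(x)\xi$ and $D\Phi_T(x)\xi$ differ by a multiple of $X(\Pi_+x)=D\Phi_T(x)X(x)$. Hence
\[
D\Pi_+(x)\xi\wedge X(\Pi_+x)=D\Phi_T(x)\xi\wedge D\Phi_T(x)X(x).
\]
The form $d\alpha$ has norm one and vanishes on $D\Pi_+(x)\xi$, while $|d\alpha(X(\Pi_+x))|\ge c_0\rho\kappa$. So the left side has norm at least $c_0\rho\kappa\|D\Pi_+(x)\xi\|$. By Lemma~\ref{lem:flip},
\[
\|D\Pi_+(x)\|\le\frac{X_*}{c_0\rho\kappa}\exp\Big((\sigma_*+q/2)T_*-\frac{q\log2}{2\delta}\Big)\le\frac12
\]
for small $\delta$. The same holds for $\Pi_-$. Since $\Sigma_\pm$ are convex, $\Pi_-\circ\Pi_+$ is a contraction of $\Sigma_+$. The orbit of its fixed point is $\gamma$.
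\end{proof}

\subsubsection{The exceptional solutions}

\begin{lemma}\label{lem:small}
A solution in $\A$ which has $|\alpha|\le1/16$ at some time tends to $\gamma$ or to the origin. In the second case $\alpha=0$ for all large times. The origin is a hyperbolic saddle with one unstable direction, and the cell $R$ is dead.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reset}, all cells are off at some time. If $\alpha\ne0$ at that time, the solution tends to $\gamma$ by Lemmas~\ref{lem:flip} and~\ref{lem:cycle}. If $\alpha=0$, then $\alpha$ stays zero and the cells stay off.

Where all cells are off and $|\alpha|\le1/8$, the system is linear. It satisfies $\dot\alpha=\delta\alpha$, and on $\{\alpha=0\}$ it satisfies $\dot V\le-qV$. This gives the convergence to the origin and its hyperbolicity.

The diagonal $z_1=\dots=z_N$ is invariant and carries the flow of a single cell. It lies in $\{\alpha=0\}$, because $\sum_i\varphi_i=0$. By Lemmas~\ref{lem:absorb} and~\ref{lem:reset} and the above, the origin is a hyperbolic sink of this flow and attracts all its solutions.
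\end{proof}

\begin{lemma}\label{lem:null}
The solutions in $\A$ with $|\alpha(t)|\ge1/16$ for all $t\ge0$ fill a set of measure zero.
\end{lemma}

\begin{proof}
Assume that $\alpha\ge1/16$. The cells with $\varphi_i<0$ are always off, and those with $\varphi_i>0$ have $y_i\ge\rho/32$. If one of the latter were ever on, it would stay on, and \eqref{eq:descent} would hold forever. So none of them is ever on. In particular $\alpha\varphi_+\le1+2C_0b$, by \eqref{eq:forced}.

We claim that some cell is undecided and satisfies
\begin{equation}\label{eq:linger}
\rho/32\le y_i\le1-\rho/32
\end{equation}
for all large times.

A cell with $0<\varphi_i<\varphi_+$ has $y_i\le\alpha\varphi_+-\rho/16+C_0b$, so it satisfies \eqref{eq:linger}. If it is ever off, it stays off. Thus either the claim holds, or all these cells are off from some time on.

Consider the second case, after that time. Whenever $\alpha\varphi_+\ge9/10$, the cells with $\varphi_i=\varphi_+$ have $y_i\ge7/8$. Since they are never on, Lemma~\ref{lem:switch}(b) gives $\theta_i<1/4$, and so $\dot\alpha\ge\delta\alpha$. If this happened once, $\alpha$ would grow without bound. Hence $\alpha\varphi_+<9/10$. The cells with $\varphi_i=\varphi_+$ therefore satisfy \eqref{eq:linger} too, and they stay off once they are off. They cannot all be off, since then $\dot\alpha\ge\delta\alpha$ forever. This proves the claim.

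For the cell in the claim, Lemma~\ref{lem:switch}(b) gives $|h_i|<4\nu$. Hence $\theta_i\in J=[\rho/64,1-\rho/64]$ for all large times. Let $Z_i$ be the set of points of $\A$ along whose forward orbit $\theta_i\in J$. It is compact and forward invariant. We have $\vartheta'\ge0$ everywhere, and $\vartheta'\ge2N\nu$ on $\vartheta^{-1}(J)$ because $\nu$ is small. So on $Z_i$
\[
\operatorname{div}X=\frac1\eps\sum_j\Big(\frac{1+b}{\nu}\vartheta'(w_j/\nu)-1\Big)+\sum_j\frac{\partial u_j}{\partial y_j}+(m_1-1)\operatorname{tr}Q\ge1 ,
\]
since the first term is at least $N/\eps$ and the others are bounded independently of $\eps$. By Liouville's formula, $\operatorname{vol}Z_i\ge\operatorname{vol}\Phi_1(Z_i)\ge e\operatorname{vol}Z_i$. Thus $Z_i$ has measure zero, and so do its preimages $\Phi_j^{-1}(Z_i)$, $j\in\mathbb N$.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thm:main} for general $N$.}
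By Lemmas~\ref{lem:absorb}, \ref{lem:small} and~\ref{lem:null}, the complement of the basin of $\gamma$ lies in countably many preimages of the hyperplane $\{\alpha=0\}$ and of sets of measure zero. So it has measure zero. It is closed because the basin is open. This proves the first assertion with $\R^2$ in place of $\R^2_+$.

To pass to the orthant, choose $V_0$ such that $\dot V<0$ for $V\ge V_0$. Let $g\ge0$ be smooth, with $g=0$ on $[0,V_0]$ and $g(x)=x$ for large $x$. Replace $R(z)$ by
\[
R(z)-g(\|z\|^2)\,z,\qquad\text{where }\|z\|^2=\eta^2p^2/m_2+y^2\text{ for a single cell}.
\]
This does not change the system on $\{V\le V_0\}$, and it does not increase $\dot V$. So all the conclusions persist. The original $R$ has linear growth, while the new term is cubic. Hence, in the original chemical coordinates and for large $M$, the $k$-th component of the new field is positive wherever the $k$-th coordinate equals $-M$.

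If $n>2$, use \textbf{H1} to choose two chemicals with different diffusion coefficients, and give them the kinetics just constructed. Give each remaining chemical $x$ the kinetics $\dot x=-x$. These chemicals form an independent linear system which is exponentially stable. Finally, translate all coordinates by $M$. The result is a dead cell on $\R^n_+$ for which \eqref{eq:turing} is a global oscillator.\hfill$\square$

\subsubsection{The case $N=2$}\label{sec:two}

Now $\varphi=(1,-1)/\sqrt2$, and $Q$ replaces each entry of a vector by the mean of the two entries. We work again with \eqref{eq:system}.

\begin{lemma}\label{lem:saddle}
There is exactly one solution in $\A$, defined for all $t\in\R$, with $\alpha\ge1/16$. It is a hyperbolic equilibrium $e_+$ with two unstable directions, and $X$ is affine near $e_+$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:null} shows that, at all times, cell 2 is off, cell 1 is undecided and $|h_1|<4\nu$. Put $x=\alpha/\sqrt2$. Then $y_1=x+O(b)$, $\theta_1=1-x+O(b)$ and
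\[
\dot\alpha=\delta\alpha+\frac\kappa{\sqrt2}\big(c_0r(y_1)-\chi(\theta_1)\big).
\]
For a suitable $C$, we get $\dot\alpha\ge\kappa b/2$ when $x\ge5/8+Cb$, and $\dot\alpha\le-\kappa b/2$ when $x\le5/8-Cb$. Either case would persist forever, which is impossible. So at all times
\[
\theta_1=3/8+O(b),\qquad y_1=5/8+O(b),\qquad y_2=-5/8+O(b).
\]
Near this region $X$ coincides with an affine field. Denoting means by bars, its linear part is
\[
\begin{aligned}
\eps\dot p_1&=-p_1+(1+b)(p_1+y_1)/\nu+\eps(m_1\bar p+m_2\bar y/\eta),\\
\eps\dot p_2&=-p_2+\eps(m_1\bar p+m_2\bar y/\eta),\\
\dot y_1&=\delta y_1-\kappa(p_1+y_1)/\nu-\bar y-\eta\bar p,\\
\dot y_2&=\delta y_2-\bar y-\eta\bar p .
\end{aligned}
\]
As $\eps\to0$, two eigenvalues are asymptotic to $((1+b)/\nu-1)/\eps$ and $-1/\eps$. The other two tend to the eigenvalues of the system obtained by setting $\eps=0$ and eliminating $p$. Its matrix is
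\[
\begin{pmatrix}\beta-1/2&-1/2\\-1/2&-1/2\end{pmatrix}+O(\eta),\qquad\beta=\frac\kappa{1+b-\nu},
\]
with determinant $-\beta/2+O(\eta)<0$. All this is uniform in $\delta\in[0,\eta]$. So the affine field is hyperbolic with two unstable directions, and its only solution bounded on $\R$ is its equilibrium.

It remains to prove existence. The field points into a large ball in $\R^4$, so the indices of its zeros add up to $1$. The origin has index $-1$, so there is another equilibrium. It has $|\alpha|>1/16$ by Lemma~\ref{lem:small}. Exchanging the cells if necessary, it has $\alpha>0$.
\end{proof}

Let $e_-$ be the image of $e_+$ under the exchange of the two cells.

\medskip
\noindent\textbf{End of the proof of Theorem~\ref{thm:main} for $N=2$.}
By Lemma~\ref{lem:flip}, both branches of $W^u(0)$ tend to $\gamma$, and so does every point near the origin with $\alpha\ne0$. Hence $\gamma\cup W^u(0)$ is an asymptotically stable compact set. All solutions bounded on $\R$ lie in $\A$, by Lemma~\ref{lem:absorb}. By Lemmas~\ref{lem:small} and~\ref{lem:saddle}, each of them except $e_\pm$ tends to $\gamma$ or to $0$. Thus $\{e_+,e_-\}$ is the repeller dual to $\gamma\cup W^u(0)$, and the chain recurrent set is $\gamma\cup\{0,e_+,e_-\}$. The only intersections whose transversality is in doubt are $W^u(e_\pm)\cap W^s(0)$.

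Let $\zeta(p,y)\ge0$ be a smooth function with compact support in $\{1/4<p<3/4,\ |y|<1/8\}$, which is positive on $\{p=1/2,\ |y|\le1/16\}$. Replace $u$ by $u+\tau\zeta$. This does not change the system near $0$ and $e_\pm$. Attractor--repeller pairs and chain recurrent sets are upper semicontinuous under perturbation \cite{Conley}, and the orbits above are hyperbolic. So, for small $|\tau|$, the cell is still dead and the description in the preceding paragraph still holds, with $\gamma$ replaced by its continuation. In a fixed neighbourhood of the origin, $W^s(0)$ is still given by $\alpha=0$.

Take $\tau=0$ and a solution in $W^u(e_+)\cap W^s(0)$. Let $t_1$ be the first time at which cell 1 is off. Before $t_1$ we have $y_1\ge-b-\nu$, and $y_1+y_2=O(b)$. So cell 2 stays off up to time $t_1$. Lemma~\ref{lem:flip} then forces $\alpha(t_1)=0$. From then on both cells are off and $|y_i|\le C_0b$.

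Since cell 2 is always off, \eqref{eq:fast} gives $|p_2|\le\nu/2$, so it never meets the support of $\zeta$. Cell 1 does not meet this support up to a time $t'>t_1$, because $w<-1/8$ there. Afterwards it crosses the set where $\zeta>0$, since $p_1$ goes from $1-y_1(t_1)$ to $0$.

Fix a large time $T$. For nearby solutions and small $|\tau|$, the motion up to time $t'$ does not depend on $\tau$. On $[t',T]$ we have $\dot\alpha=\delta\alpha+\tau\zeta(z_1)/\sqrt2$. Therefore
\begin{equation}\label{eq:melnikov}
\frac{\partial\alpha(T)}{\partial\tau}\Big|_{\tau=0}=\frac1{\sqrt2}\int_{t'}^Te^{\delta(T-t)}\zeta(z_1(t))\,dt>0 .
\end{equation}

Let $\Gamma$ be a small circle in $W^u(e_+)$ which every nonconstant orbit of $W^u(e_+)$ crosses once, transversally. Consider the set of pairs $(x,\tau)\in\Gamma\times(-\tau_0,\tau_0)$ such that $x$ tends to $0$. At $\tau=0$ the other points of $\Gamma$ lie in the open basin of $\gamma$. So, by compactness and \eqref{eq:melnikov}, for small $\tau_0$ this set is a smooth curve, given locally by $\alpha(T)=0$.

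By Sard's theorem, we can choose $\tau$ to be a regular value of the projection of this curve onto the $\tau$-axis. Then the derivative of $\alpha(T)$ along $\Gamma$ is nonzero at each of its zeros. This means that $W^u(e_+)$ is transversal to $W^s(0)$. By symmetry the same holds for $W^u(e_-)$.

The flow is now Morse--Smale. It is a global oscillator, because the stable manifolds of the three saddles have measure zero. The passage to the orthant and to $n>2$ described above preserves both properties, if $M$ is large.\hfill$\square$

\section{Examples}\label{sec:examples}

Fix any $n\ge2$ and any non-scalar $\mu$. We say that a network \emph{supports a global oscillator} if some dead cell turns \eqref{eq:turing} into one.

\medskip
\textbf{Two cells.} By Theorem~\ref{thm:main}, two cells support a Morse--Smale global oscillator. In particular this holds with two chemicals and with three, and the ratio of the diffusion coefficients may be arbitrarily close to $1$. By Lemma~\ref{lem:obstruction}(i), neither one chemical nor equal coefficients can work.

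\medskip
\textbf{Three cells.} If the largest eigenvalue of $L$ is not simple, then $L$ is a multiple of the projection onto $(1,1,1)^\perp$, that is, $a_{12}=a_{13}=a_{23}$. In this case $G=S_3$, whose commutator subgroup is transitive. Hence a connected network of three cells supports a global oscillator if and only if its three weights are not all equal. For instance, every chain of three cells does.

\medskip
\textbf{Bipartite networks.} Changing the signs of the coordinates in one of the two classes turns $L$ into a nonnegative irreducible matrix. By the Perron--Frobenius theorem, \textbf{H2} holds. So all connected bipartite networks support a global oscillator, with arbitrary weights. These include trees, rectangular grids and hypercubes.

\medskip
\textbf{Rings and complete graphs.} Take equal weights and $N\ge3$. A ring with $N$ even is bipartite. For $N$ odd, the commutator subgroup of the dihedral group contains the rotation by two steps, and so it is transitive. Hence Turing's ring supports a global oscillator if and only if $N$ is even. A complete graph never does, because the alternating group is transitive.

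\medskip
\textbf{Generic weights.} On a fixed connected graph, the discriminant of the characteristic polynomial of $L$ is a polynomial in the edge weights. It does not vanish identically. To see this, give weight zero to the edges outside a spanning tree, and build the tree one leaf at a time with rapidly decreasing weights. Each step adds one small positive eigenvalue and keeps the spectrum simple. So an open set of weights, of full measure, supports a global oscillator.

\section{Discussion}\label{sec:discussion}

We have shown that the minimal number of chemicals in Smale's two-cell model is two, with all the properties of his example: a dead cell, nonnegative concentrations, one almost globally attracting cycle, and structural stability. We have also determined exactly which diffusion matrices allow this, and exactly which networks of three cells support a global oscillator.

Some questions remain open. We have not classified the networks whose largest eigenvalue is multiple and to which Lemma~\ref{lem:obstruction}(ii) does not apply. That obstruction concerns only the uniqueness of the cycle, so an odd ring could still have finitely many cycles which together attract almost every solution. Our proof of structural stability is restricted to $N=2$. Finally, our kinetics is smooth but has widely separated scales, and it is not derived from a reaction mechanism. It would be interesting to find a global oscillator with two chemicals and mass-action kinetics of low order.

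\appendix

\section{Appendix. Proof of Lemma~\ref{lem:absorb}}

\emph{Boundedness.} For each cell we have
\[
y_iu_i\le-\tfrac\kappa2\max(y_i,0)+C\delta|y_i|+C(1+|p_i|).
\]
Indeed, if $|y_i|\le3+|p_i|$, this follows from $|u_i|\le3b$. If $y_i>3+|p_i|$, the cell is on and $u_i\le C\delta-\kappa/2$. If $y_i<-3-|p_i|$, the cell is off and $u_i=\delta s(y_i)$. Moreover, $\sum_i\max(y_i,0)\ge\rho|\alpha|-|y_\perp|$. The skew-symmetric terms of \eqref{eq:system} do not contribute to $\dot V$, so
\[
\tfrac12\dot V\le-\frac{\eta^2}{2m_2\eps}|p|^2-q|y_\perp|^2-\frac{\rho\kappa}4|\alpha|+K(1+|p|+|y_\perp|),
\]
where $K$ depends on the parameters. The right side tends to $-\infty$ as $V\to\infty$. In particular, every solution is bounded in forward time.

\medskip
\emph{Absorption.} Since $Qy=Qy_\perp$, system \eqref{eq:system} gives
\[
\begin{aligned}
\eps\frac d{dt}|p|&\le-(1-\eps m_1)|p|+(1+b)\sqrt N+\frac{\eps m_2}\eta|y_\perp|,\\
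\frac d{dt}|y_\perp|&\le-q|y_\perp|+\eta|p|+3b\sqrt N .
\end{aligned}
\]
Let $P$ and $Y$ be the upper limits of $|p|$ and $|y_\perp|$ as $t\to\infty$. They are finite, and
\[
(1-\eps m_1)P\le(1+b)\sqrt N+\eps m_2Y/\eta,\qquad qY\le\eta P+3b\sqrt N .
\]
For small $\eps$ this yields $P<2\sqrt N$ and $Y<C_0b$.

Whenever $|p|\le2\sqrt N$ and $|y_\perp|\le C_0b$, we have $\eps(m_1|p|+m_2|y_\perp|/\eta)\le\nu/2$, which is \eqref{eq:fast}. Hence $-\nu<p_i<1+b+\nu$ for all large times.

Suppose that these bounds hold and that $\alpha\ge2/\rho$. By \eqref{eq:forced}, the cells with $\varphi_i<0$ are off and those with $\varphi_i>0$ are on. So $\dot\alpha\le-\rho\kappa/4$ by \eqref{eq:descent}. The case $\alpha\le-2/\rho$ is the mirror image. Thus every solution enters the interior of $\A$.

\medskip
\emph{Invariance.} On the boundary of $\A$, each constraint which is an equality is strictly restored by the flow. For $p_i$ this follows from \eqref{eq:fast}, and for $\alpha$ from the preceding paragraph. For $|y_\perp|$ it follows from $-qC_0b+2\eta\sqrt N+3b\sqrt N<0$.\hfill$\square$

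\end{document}
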